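\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\tv}{{\rm TV}}
\newcommand{\X}{{\cal X}}
\newcommand{\PP}{{\cal P}}
\begin{document}

\begin{center}
{\bf\Large Asymptotic Equivalence under Differential Privacy}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
A data release mechanism turns a sample $X$ from an unknown density into a
sanitized database $Z$. We ask when $Z$ can be differentially private and yet
have, up to a vanishing error in total variation, the same law as $X$. In that
case privacy costs nothing asymptotically, for all statistical procedures at once.
For densities of smoothness $\beta$ in $r$ dimensions and a fixed privacy level,
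we show that this is possible if and only if $\beta>r/2$. When the privacy level
shrinks with the sample size we find the exact threshold. It changes form at
$\beta=r$, where our bounds differ by a logarithmic factor. We also find how many
records are needed to release a sample of any given size, with the term due to
privacy determined up to a constant.
\end{quote}

\section{Introduction}

Wasserman and Zhou (2010) proposed to judge a differentially private release by
the rate of convergence of estimators computed from it. They ended with four
questions. When do sanitized data give the same rate as the original data? Do
adaptive estimators stay adaptive? What happens to procedures such as
cross-validation? And are there better ways to sanitize?

Later work has mostly treated such questions for one loss function at a time.
Smith (2011) obtained efficient private estimators of finite dimensional
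parameters. Private minimax rates for density estimation appear in Barber and
Duchi (2014) and Lalanne et al.\ (2023), and adaptive multivariate versions in
Lalanne and Gadat (2024). Synthetic data that are accurate for a specified family
of test functions are studied by Blum et al.\ (2008), Boedihardjo et al.\ (2024)
and Ding et al.\ (2026). But whoever releases a database does not know how it will
be analyzed. A result about one rate says nothing about the level of a test, the
coverage of a confidence band, or the behavior of a bandwidth selector.

We therefore ask for the strongest guarantee of this kind: the released records
should be indistinguishable from an independent sample from the population. When
as many records are released as were collected, this is asymptotic equivalence in
the sense of Le Cam (1986). We determine when it can be achieved. Where it can,
all four questions are answered together.

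The closest earlier work concerns finite dimensional models. Private generation of
a single observation was introduced by Raskhodnikova et al.\ (2021) and studied for
Gaussians by Ghazi et al.\ (2023). Cheu and Nayak (2025) consider many observations
from a finite alphabet or a Gaussian, and their strong multi-sampling is the
criterion used here. Awan and Cai (2025) construct asymptotically efficient
synthetic data in parametric models. We know of no earlier threshold of this kind
for a nonparametric model. Without privacy, smoothness $1/2$ is the boundary for
equivalence of univariate density estimation and white noise (Nussbaum, 1996;
Brown and Zhang, 1998). Our proofs do not rely on that equivalence.

Sections 2 and 3 set up the problem. Section 4 treats releases of full size and
Section 5 treats smaller releases. Section 6 specializes to Lipschitz densities,
and Section 7 lists what remains open. The proofs are collected in Section 8.

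\subsection{Summary of Results}

The data are $n$ observations from a density on $[0,1]^r$ that has H\"older
smoothness $\beta$ and is bounded away from zero. The privacy parameter $\alpha$
is bounded. Equivalence is possible exactly when $\alpha$ is of larger order than
the entry in the last column of the first table. The middle column shows the level
at which the known privacy term $(n\alpha)^{-2\beta/(\beta+r)}$ in the squared
$L_2$ risk equals the ordinary minimax rate.

\begin{center}
\begin{tabular}{|l||l|l|}\hline
Smoothness & same $L_2$ rate & equivalence\\ \hline
$\beta\le r/2$ & $n^{-\beta/(2\beta+r)}$ & impossible\\
$r/2<\beta<r$ & $n^{-\beta/(2\beta+r)}$ & $n^{r/(4\beta)-1/2}$\\
$\beta>r$ & $n^{-\beta/(2\beta+r)}$ & $n^{3r/(8\beta+4r)-1/2}$\\ \hline
\end{tabular}
\end{center}

The second table gives the order of the largest number $k$ of records that can be
released with a small fixed error in total variation. It applies when $n\alpha$ is
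large and the entry is at most $n/\log n$.

\begin{center}
\begin{tabular}{|l||l|l|}\hline
 & $\beta\le r/2$ & $\beta\ge r/2$\\ \hline
largest $k$ & $(n\alpha)^{2\beta/r}$ & $(n\alpha)^{4\beta/(2\beta+r)}$\\ \hline
\end{tabular}
\end{center}

All our mechanisms satisfy pure differential privacy. All our lower bounds hold
for approximate differential privacy as well.

\section{Differential Privacy}

Let $\X=[0,1]^r$ and let $X=(X_1,\ldots,X_n)$ have law $p^n$. A mechanism
$Q(\cdot|x)$ is a Markov kernel from $\X^n$ to $\X^k$. Its output is $Z$, and the
marginal law of $Z$ is written $Qp^n$.

\begin{definition}
$Q$ is $(\alpha,\delta)$-differentially private if
$Q(B|x)\le e^\alpha Q(B|y)+\delta$ for all measurable $B$ and all $x,y$ that differ
in one record. If $\delta=0$ it is called $\alpha$-differentially private.
\end{definition}

Privacy is preserved by any further randomization that does not look at $X$.
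Adding independent Laplace variables of scales $\sigma_i$ to statistics $S_i$ is
$\alpha$-differentially private if $\sum_i|S_i(x)-S_i(y)|/\sigma_i\le\alpha$ for
neighboring $x,y$ (Dwork et al., 2006). We need two more known facts. The second
is a form of a lemma of Karwa and Vadhan (2018).

\begin{lemma}\label{lem:basic}
Let $Q$ be $(\alpha,\delta)$-differentially private.
\begin{enumerate}
\item If $x,y$ differ in at most $h$ records then
$Q(B|x)\le e^{h\alpha}(Q(B|y)+h\delta)$.
\item If $\tv(p,q)\le t$ and $\eta=nt(e^\alpha-1)$ then
$Qp^n(B)\le e^\eta(Qq^n(B)+nt\delta)$.
\end{enumerate}
\end{lemma}

Fix $\beta>0$ and $0<b<1<L$, and let $\ell=\lceil\beta\rceil-1$. The class
$\PP=\PP(\beta,L,b)$ consists of the densities $p\ge b$ whose derivatives of orders
$0,\ldots,\ell$ are bounded by $L$ and whose derivatives of order $\ell$ are
H\"older with exponent $\beta-\ell$ and constant $L$. We put
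$$s=\beta/r .$$
Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on
$(\beta,r,L,b)$ unless stated otherwise.

We use the piecewise polynomial basis of Alpert (1993). At level $j$, divide $\X$
into $m_j=2^{jr}$ equal cubes. Let $V_j$ be the space of functions that on each cube
are polynomials of degree at most $\ell$ in each variable. Let $\Pi_j$ be the $L_2$
projection on $V_j$. By rescaling a fixed basis to each cube of level $j$, we obtain
an orthogonal basis $\Psi_j$ of $V_{j+1}\ominus V_j$. We add to $\Psi_0$ an orthogonal
basis of the mean zero functions in $V_0$. Each $\psi\in\Psi_j$ lives on one cube of
level $j$, and we normalize so that
$$\|\psi\|_\infty=1,\qquad \textstyle\int\psi=0,\qquad \int\psi^2\asymp 1/m_j .$$
Each cube carries at most $D=2^r(\ell+1)^r$ of these functions. Write
$f_\psi=\int f\psi/\int\psi^2$. If $p\in\PP$ and $f$ is either $p$ or $\log p$, then
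Taylor's theorem gives
\begin{equation}\label{eq:approx}
\|f-\Pi_jf\|_\infty\le Cm_j^{-s},\qquad |f_\psi|\le Cm_j^{-s}\quad(\psi\in\Psi_j).
\end{equation}

\section{Faithful Mechanisms}

\begin{definition}
A mechanism from $\X^n$ to $\X^k$ is $\epsilon$-faithful if
$\sup_{p\in\PP}\tv(Qp^n,p^k)\le\epsilon$. Let $\Delta_n(\alpha,\delta)$ be the
infimum of the $\epsilon$ for which there is an $\epsilon$-faithful,
$(\alpha,\delta)$-differentially private mechanism with $k=n$.
\end{definition}

Any procedure applied to the output of an $\epsilon$-faithful mechanism has a
distribution within $\epsilon$ of the one it would have on $k$ real records. So if
$k=n$ and $\epsilon\to0$, every rate of convergence in probability, limit law,
asymptotic level, power and coverage probability carries over from $X$ to $Z$.
This includes procedures with data-driven tuning. The analyst does not need to
know the mechanism.

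Nothing is lost by insisting that the output be a database. Suppose a private
release of any form is asymptotically equivalent to $X$ in Le Cam's sense. Then it
can be randomized into an approximate sample of size $n$, and the result is still
private. Thus $\Delta_n$ is the smallest Le Cam distance between the data and a
private release.

\section{Releasing a Database of Full Size}

\subsection{Resampling from Perturbed Sums}

Choose a top level $J$ and noise scales $\sigma_j$ with
$\sum_{j<J}2D/\sigma_j\le\alpha$. For $\psi\in\Psi_j$ and $j<J$, compute
\begin{equation}\label{eq:T}
T_\psi=S_\psi(X)+\zeta_\psi,\qquad S_\psi(x)=\sum_{i=1}^n\psi(x_i),\qquad
\zeta_\psi=\sigma_j(E_\psi-E'_\psi+\Gamma_\psi).
\end{equation}
Here $E_\psi,E'_\psi$ are standard exponential, $\Gamma_\psi$ is standard normal, and
all are independent. The Laplace part of the noise makes $T$ $\alpha$-differentially
private. The Gaussian part is there for accuracy.

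Let $g$ be the density of $\zeta$, and let $q\in V_J$ be a preliminary guess of
$\log p$. Draw $Z\in\X^n$ from the density proportional to
\begin{equation}\label{eq:resample}
\exp\Big(\sum_{i=1}^nq(z_i)\Big)\,g\big(T-S(z)\big).
\end{equation}
Regenerating data from exact sufficient statistics is an old method of disclosure
limitation (Burridge, 2003). The difficulty here is that the statistics are noisy
and there can be almost $n$ of them. The following lemma takes the place of a
central limit theorem. Its bound does not depend on the dimension.

\begin{lemma}\label{lem:shift}
Let $X_1,\ldots,X_n$ be independent and identically distributed, and let $\Gamma$ be an
independent standard normal vector in $\mathbb R^d$. Let $\phi:\X\to\mathbb R^d$ satisfy
$\|\phi(x)-\phi(x')\|_2\le\alpha\le1$ for all $x,x'$, and put
$U=\sum_i\phi(X_i)+\Gamma$. If $\E h(X_1)=0$ and $v=n\,\E[h(X_1)\phi(X_1)]$, then
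$$\tv(U+v,U)\le C\sqrt{n\,\E h^2(X_1)}\,\Big(1+\sqrt n\,e^{-1/\alpha^2}\Big)$$
for a universal constant $C$.
\end{lemma}

\begin{theorem}\label{thm:resample}
Let $p\in\PP$, let $q\in V_J$ be fixed, and put $\theta_\psi=(\log p-q)_\psi$. Suppose that
$\alpha\le1$, that $\sqrt n\,e^{-1/\alpha^2}\le1$, and that $|\theta_\psi|\sigma_j\le1/2$ for all
$\psi\in\Psi_j$, $j<J$. Then the law of $Z$ is within
$$C\sqrt n\,m_J^{-s}+C\Big(\sum_{j<J}\frac{m_j\sigma_j^4}{n}\sum_{\psi\in\Psi_j}\theta_\psi^2\Big)^{1/2}$$
of $p^n$ in total variation.
\end{theorem}

To obtain $q$ we use sample splitting, as in Nussbaum (1996). Compute (\ref{eq:T})
separately on the two halves of the data. Regenerate the second half with a guess
built from the noisy sums of the first. Then regenerate the first half with a guess
built from the regenerated second half.

\subsection{The Threshold}

Define
$$\alpha_n^*=\begin{cases}n^{r/(4\beta)-1/2}&\text{if }\beta\le r,\\
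n^{3r/(8\beta+4r)-1/2}&\text{if }\beta\ge r.\end{cases}$$
In both cases $\alpha_n^*$ is the larger of the two expressions.

\begin{theorem}\label{thm:main}
Let $\alpha_n$ be bounded and let $0\le\delta_n=o(n^{-1/2})$. If $\beta\ne r$ then
$$\Delta_n(\alpha_n,\delta_n)\to0\qquad\text{if and only if}\qquad\alpha_n/\alpha_n^*\to\infty .$$
If $\beta=r$, the condition $n^{1/4}\alpha_n\to\infty$ is necessary and
$n^{1/4}\alpha_n/(\log n)^{5/4}\to\infty$ is sufficient.
\end{theorem}

In particular, at a fixed privacy level, equivalence is possible if and only if
$\beta>r/2$.

The two regimes have different causes. For $\beta<r$, the obstacle is detail that is
too fine to estimate but can still be tested, and privacy erases it. For $\beta>r$,
privacy removes only a vanishing fraction of the information in each estimable
coefficient, but these small losses add up to a detectable one.

At a fixed privacy level the mechanism does not need to know the smoothness.

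\begin{corollary}\label{cor:adapt}
Fix $r$ and $\alpha>0$. There is one sequence of $\alpha$-differentially private mechanisms
$Q_n$, with $k=n$, such that $\tv(Q_np^n,p^n)\to0$ uniformly on every class
$\PP(\beta,L,b)$ with $\beta>r/2$.
\end{corollary}

\section{Releasing a Smaller Database}

Below the threshold we can still release a faithful database, but it must be smaller.

\begin{theorem}\label{thm:size}
There is $\epsilon_0>0$ such that the following holds for all $k\ge1$,
$0<\epsilon\le\epsilon_0$ and $0<\alpha\le1$. Put $m=(k/\epsilon^2)^{r/(2\beta)}$.
\begin{enumerate}
\item An $\epsilon$-faithful, $\alpha$-differentially private mechanism from $\X^n$ to $\X^k$
exists if
$$n\ge C\Big(k\log m+\frac{m+\sqrt{km}}{\alpha}\Big).$$
\item If an $\epsilon$-faithful, $(\alpha,\delta)$-differentially private mechanism exists with
$\delta\le\epsilon\sqrt k/n$, then
$$n\ge c\Big(k+\frac{m+\sqrt{km}}{\alpha}\Big).$$
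\end{enumerate}
\end{theorem}

This size can be much larger than density estimation would suggest. For a sample
from an estimate $\hat p$ to be close to $p^k$ conditionally on $\hat p$, one needs
$k\lesssim n^{2\beta/(2\beta+r)}$ even without privacy. Our mechanism makes the
estimation error serve as part of the sampling variation of $Z$.

The mechanism writes $\Pi_Jp$ as a mixture of known densities. Drawing from the mixture
then reduces to turning coins of one bias into coins of another, in the spirit of a
Bernoulli factory (Keane and O'Brien, 1994). We use two private ways of doing so.
The first handles the coarse part of $p$. It is subsampling, made private by a
Lipschitz extension like that of Borgs et al.\ (2018).

\begin{lemma}\label{lem:coarse}
For $0<c_0<1/2$ there are $c,C>0$, depending only on $c_0$, with the following property.
Let $1\le K\le cG$ be integers, let $\alpha\le1$ and let $\alpha G\ge C$. There is an
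$\alpha$-differentially private mechanism on $\{0,1\}^G$ such that, for independent
Bernoulli$(w)$ inputs with $c_0\le w\le1-c_0$, the output is within
$CKe^{-c\alpha^2G^2/K}+Ce^{-cG}$ of Binomial$(K,w)$ in total variation.
\end{lemma}

The second handles the finest levels, where each coefficient carries very little
signal. Its error shrinks with the signal, which keeps logarithms out of the privacy
term. Write $[x]_B$ for $x$ truncated to $[-B,B]$, and
$H^2(f,f')=\int(\sqrt f-\sqrt{f'})^2$.

\begin{lemma}\label{lem:fine}
Let $S=N_+-N_-$, where $N_\pm$ are independent Poisson variables with means $(\mu\pm t)/2$.
Let $K$ be an independent binomial variable with mean $\lambda$. Take $\kappa>0$ and $u\ge1$,
and put $\theta=\kappa t$ and $B=u(1+\sqrt\lambda)$. Given $(S,K)$, draw $y\in\{-1,1\}^K$ with
probability
$$2^{-K}\Big(1+[\kappa S]_{1/(2B)}\,\big[{\textstyle\sum_i}y_i\big]_B\Big).$$
A unit change in $S$ changes these probabilities by a factor of at most $e^{2\kappa B}$.
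Suppose that
\begin{equation}\label{eq:finecond}
|\theta|B\le1/4\qquad\text{and}\qquad\kappa Bu(1+\sqrt\mu)\le1/12 .
\end{equation}
Then the distance $H^2$ between the law of $y$ given $K$ and the law of $K$ independent signs
with mean $\theta$ has expectation at most $C(\lambda\theta^2e^{-cu}+\lambda^2\theta^4)$, for
universal $c,C>0$.
\end{lemma}

\section{Example}

Take $\beta=1$, the Lipschitz case of Wasserman and Zhou (2010). The basis is then the
Haar basis, so the first mechanism resamples from a hierarchy of perturbed histograms.

Fix $\alpha$. Wasserman and Zhou showed that a perturbed histogram attains the minimax
$L_2$ rate in every dimension. Our results show that this uniform answer hides three
different situations. For $r=1$, all $n$ records can be released with vanishing error.
For $r=2$, order $n/\log n$ records can be released with small error, but $n$ records
cannot be released with vanishing error. For $r\ge3$, the largest faithful database has
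order $n^{2/r}$ records.

\section{Conclusion}

For sufficiently smooth densities, a differentially private database can replace the
original one in every asymptotic analysis. We have found the smoothness and the privacy
level at which this stops being true, and how much can be released beyond that point.
Several questions remain.

\begin{enumerate}
\item What is the correct power of the logarithm in Theorem \ref{thm:main} when $\beta=r$?
\item Can the factor $\log m$ in the first term of Theorem \ref{thm:size} be removed in all
regimes?
\item How do the thresholds change for densities that may vanish?
\item Can one draw efficiently from (\ref{eq:resample})? Any approximate sampler that sees
only $T$ and $q$ remains private.
\end{enumerate}

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:basic}}

The first part follows by applying the definition $h$ times. For the second, write
$p=(1-t)f+tp'$ and $q=(1-t)f+tq'$ with densities $f,p',q'$. Fix the laws of all records but
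one, and let $M_\nu$ be the probability of $B$ when that record has law $\nu$. Privacy gives
$M_{p'}\le e^\alpha\min(M_f,M_{q'})+\delta$. Hence
$$M_p-M_q=t(M_{p'}-M_{q'})\le t(e^\alpha-1)M_q+t\delta .$$
Now change the laws of the $n$ records one at a time. \qed

\subsection{Proof of Lemma \ref{lem:shift}}

We first express a Gaussian derivative as a weighted finite difference. Let $\xi$ be standard
normal with density $\gamma$, and let $0<t\le1$. Define
$$W(y)=t\sum_{i\ge0}\gamma'(y-it)\quad(y\le0),\qquad
W(y)=-t\sum_{i\ge1}\gamma'(y+it)\quad(y>0),$$
and put $w_t=W/\gamma$. Since $\gamma(|y|+it)\le\gamma(y)e^{-(it)^2/2}$, we have
$|w_t(y)|\le C(1+|y|)$. Also
$$W(y)-W(y-t)=t\gamma'(y)-I(0<y\le t)\,t\sum_{i\in\mathbb Z}\gamma'(y+it).$$
By Poisson summation, the last term is at most $Ct^{-1}e^{-2\pi^2/t^2}$ in absolute value.
So for smooth $f$ with $|f|\le1$ and bounded derivative,
\begin{equation}\label{eq:diff}
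\Big|\E\big[w_t(\xi)\{f(\xi+t)-f(\xi)\}\big]-t\,\E f'(\xi)\Big|\le Ce^{-1/t^2}.
\end{equation}

Let $F:\mathbb R^d\to[-1,1]$ be smooth with bounded gradient. If $\phi(x)-\phi(x')=te$ with
$t>0$ and $e$ a unit vector, put $w(x,x')=w_t(\langle\Gamma,e\rangle)$. If $\phi(x)=\phi(x')$,
put $w(x,x')=0$. Let $X'$ be a further independent observation, and let
$U^{(i)}=U+\phi(X')-\phi(X_i)$.

Apply (\ref{eq:diff}) in the direction $\phi(X')-\phi(X_i)$, conditionally on the observations
and on the orthogonal part of $\Gamma$. Multiply by $h(X')$ and take expectations:
$$\E\big[h(X')w(X',X_i)\{F(U^{(i)})-F(U)\}\big]
=\E\big[h(X')\langle\phi(X')-\phi(X_i),\nabla F(U)\rangle\big]+O\big(e^{-1/\alpha^2}\E|h|\big).$$
The variable $X'$ is independent of $(X_i,U)$, and $\E h(X')=0$. So the expectation on the right
equals $n^{-1}\E\langle v,\nabla F(U)\rangle$. On the left, exchange $X_i$ and $X'$ in the term
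containing $U^{(i)}$, as in Stein's method of exchangeable pairs. The left side becomes
$\E[A_iF(U)]$, where
$$A_i=\E\big[h(X_i)w(X_i,X')-h(X')w(X',X_i)\,\big|\,X_i,\Gamma\big].$$
Given $\Gamma$, the $A_i$ are independent, and they have mean zero by antisymmetry. Moreover
$\E A_i^2\le C\,\E h^2$. Summing over $i$ gives
$$|\E\langle v,\nabla F(U)\rangle|\le C\sqrt{n\,\E h^2}+Cne^{-1/\alpha^2}\sqrt{\E h^2}.$$
The same bound holds for every translate of $F$. Integrating along the segment from $0$ to $v$
bounds $|\E F(U+v)-\E F(U)|$. Taking the supremum over $F$ proves the lemma. \qed

\subsection{Proof of Theorem \ref{thm:resample}}

Let $\bar p$ be the density proportional to $\exp(\Pi_J\log p)$. By (\ref{eq:approx}),
$\bar p\ge c$ and $\tv(p^n,\bar p^n)\le\sqrt n\,H(p,\bar p)\le C\sqrt n\,m_J^{-s}$. At the cost of
twice this error, we may replace $p$ by $\bar p$ in both the input and the target. Note that
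$\log\bar p=q+\sum_\psi\theta_\psi\psi+{\rm constant}$.

Let $\tilde\zeta$ be independent of $X$, with density proportional to
$e^{\langle\theta,\cdot\rangle}g$, and let $\tilde T=S(X)+\tilde\zeta$. The joint density of
$(X,\tilde T)$ at $(x,t)$ is proportional to
$$\prod_i\bar p(x_i)\,e^{\langle\theta,t-S(x)\rangle}g(t-S(x))\ \propto\
e^{\langle\theta,t\rangle}\exp\Big(\sum_iq(x_i)\Big)g(t-S(x)).$$
Thus (\ref{eq:resample}) is the conditional law of $X$ given $\tilde T$. If we fed it $\tilde T$
in place of $T$, the output would have law exactly $\bar p^n$. It is therefore enough to bound
$\tv(T,\tilde T)$.

Put $a_\psi=\theta_\psi\sigma_j$. We can realize the tilted noise as
$$\tilde\zeta_\psi=\sigma_j\Big(\frac{E_\psi}{1-a_\psi}-\frac{E'_\psi}{1+a_\psi}+\Gamma_\psi+a_\psi\Big)
=\zeta_\psi+v_\psi .$$
The vector $v$ depends only on the exponential variables, and
$\E v_\psi^2\le C\theta_\psi^2\sigma_j^4$. Condition on those variables and take
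$$h=\frac1{n\bar p}\sum_\psi\frac{v_\psi\,\psi}{\int\psi^2}.$$
Orthogonality gives, under $\bar p$,
$$\E h=0,\qquad n\,\E[h\psi]=v_\psi,\qquad
n\,\E h^2\le\frac Cn\sum_{j<J}m_j\sum_{\psi\in\Psi_j}v_\psi^2 .$$
The map $\phi=(\psi/\sigma_j)_\psi$ has a range of $\ell_1$ diameter at most $\alpha$, and hence of
Euclidean diameter at most $\alpha$. Apply Lemma \ref{lem:shift} and average over the exponential
variables. \qed

\subsection{Proof of Sufficiency in Theorem \ref{thm:main} and of Corollary \ref{cor:adapt}}

Since $\alpha_n$ is bounded, the hypothesis forces $s>1/2$, and then $\alpha_n^*$ is a negative
power of $n$. Decreasing $\alpha$ if necessary, we may assume that
$\alpha_n^*\le\alpha\le(\log n)^{-1/2}$ and that the hypothesis still holds. Choose $j_0$ and $J$
with
$$M:=m_{j_0}\asymp n^{1/(2s+1)},\qquad m_J\asymp n\alpha^2 .$$
Then $M^{-2s}\asymp M/n$ and $n\alpha^2\gtrsim M^{3/2}$, so $1\le j_0<J$ for large $n$. Let
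$\sigma_j=8Dw_j/\alpha$, where
$$w_j=(J-j)^2\ \text{ if }s<1,\qquad w_j=J\ \text{ if }s=1,\qquad
w_j=(1+|j-j_0|)^2\ \text{ if }s>1 .$$
Compute $T^{(1)}$ and $T^{(2)}$ from the two halves of the data. Each record enters only one of
them, so the pair is $\alpha$-differentially private.

From the sums $T$ of a half of size $n'$, form
$$\hat p=1+\sum_{j<j_0}\sum_{\psi\in\Psi_j}\frac{T_\psi\,\psi}{n'\int\psi^2},\qquad
q=\Pi_{j_0}\log\max(\hat p,b).$$
Adding the squared bias, the variance and the contribution of the noise,
$$\E\|\hat p-p\|_2^2\lesssim M^{-2s}+\frac Mn+\frac{M^2\log^4n}{n^2\alpha^2}\lesssim M^{-2s}.$$
By Bernstein's inequality and a union bound over the coefficients,
$\|\hat p-p\|_\infty\le\sqrt{M/n}\,(\log n)^C$ with probability at least $1-1/n$. Both bounds also
hold if no noise is added to the sums.

For $j\ge j_0$ we have $|\theta_\psi|\lesssim m_j^{-s}$. For $j<j_0$, the $\theta_\psi$ are
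coefficients of $\log p-\log\max(\hat p,b)$, which is at most $|\hat p-p|/b$ in absolute value. So
for these levels
$$|\theta_\psi|\lesssim\|\hat p-p\|_\infty,\qquad
\sum_{\psi\in\Psi_j}\theta_\psi^2\lesssim m_j\|\hat p-p\|_2^2 .$$
With probability at least $1-1/n$, then,
$\max|\theta_\psi|\sigma_j\le\sqrt{M/(n\alpha^2)}\,(\log n)^C\to0$, and Theorem \ref{thm:resample}
applies. For a half that is independent of $q$, the error averaged over $q$ is at most
$$\epsilon_n=\frac1n+C\sqrt n\,(n\alpha^2)^{-s}
+C\Big(\frac1{n\alpha^4}\sum_{j<J}w_j^4\,m_j^2\max(m_j,M)^{-2s}\Big)^{1/2}.$$
The second term is at most $C(\alpha_n^*/\alpha)^{2s}$. The third depends on $s$.
\begin{itemize}
\item If $s<1$, the sum is $O(m_J^{2-2s})$ and the term is $O((\alpha_n^*/\alpha)^{2s})$.
\item If $s>1$, the sum is $O(M^{2-2s})$ and the term is $O((\alpha_n^*/\alpha)^2)$.
\item If $s=1$, the sum is $O(\log^5n)$ and the term is $O((\alpha_n^*/\alpha)^2\log^{5/2}n)$.
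\end{itemize}
In each case $\epsilon_n\to0$.

Draw $Z^{(2)}$ from $T^{(2)}$, using the guess built from $T^{(1)}$. The pair $(T^{(1)},Z^{(2)})$ is
within $\epsilon_n$ of a pair in which $Z^{(2)}$ is a sample from $p$ independent of $T^{(1)}$.
Next draw $Z^{(1)}$ from $T^{(1)}$, using the guess built from $S(Z^{(2)})$. For the idealized pair,
the bound applies again conditionally on $Z^{(2)}$. Hence $(Z^{(1)},Z^{(2)})$ is within $2\epsilon_n$
of $p^n$.

For the corollary, use the same construction for large $n$ with the following choices: privacy
level $(\log n)^{-1/2}$, polynomial degree $r-1$, $M\asymp\sqrt n$, $w_j=J$, and $1/\log n$ in place
of $b$. Each class with $\beta>r/2$ lies in one with $1/2<s<1$, and for that class
(\ref{eq:approx}) holds with this degree. Now $\E\|\hat p-p\|_2^2\lesssim n^{-1/2}$, and
$\max|\theta_\psi|\sigma_j\le n^{-1/4}(\log n)^C$ with probability at least $1-1/n$. Theorem
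\ref{thm:resample} gives an error of at most $(n^{-1/4}+n^{1/2-s})(\log n)^C$, which tends to zero.
\qed

\subsection{Proof of Theorem \ref{thm:size}, Part 2}\label{sec:lower}

Fix a smooth $f\ne0$ with compact support in $(0,1)^r$, $\int f=0$ and $|f|\le1$. Divide $\X$ into
$M$ equal dyadic cubes, and let $f_j$ be $f$ with its argument rescaled to cube $j$. There is
$c_0>0$ such that, for $a\le c_0M^{-s}$, all the densities
\begin{equation}\label{eq:cube}
p_\theta=1+a\sum_{j=1}^M\theta_jf_j,\qquad\theta\in\{-1,1\}^M,
\end{equation}
lie in $\PP$. Counting the observations in $\{p_\theta>1\}$ gives two binomial laws under $p_\theta$
and $p_{-\theta}$. Their parameters are bounded away from $0$ and $1$ and differ by order $a$.
Hence
\begin{equation}\label{eq:binom}
\tv(p_\theta^k,p_{-\theta}^k)\ge2c_1a\sqrt k\qquad\text{when }a\sqrt k\le1 .
\end{equation}
Take first $M=1$ and $a\asymp k^{-1/2}$. Since $\tv(p_\theta^n,p_{-\theta}^n)\le Ca\sqrt n$,
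faithfulness and (\ref{eq:binom}) give $n\ge ck$ if $\epsilon_0$ is small.

We now show that, for every $\alpha>0$,
\begin{equation}\label{eq:lower}
n(e^\alpha-1)\ge c\,(m+\sqrt{km}).
\end{equation}
Let $a=A\epsilon/\sqrt k$, where $A$ is a constant with $c_1A/2\ge2+\sqrt{eA}$. Take $\epsilon_0$ so
small that $A\epsilon_0\le\min(1,c_0)$. Take $M$ as large as (\ref{eq:cube}) allows, so that
$M\asymp m$. Put $\eta=n(e^\alpha-1)a/M$. If $\eta>1$ then $n(e^\alpha-1)\ge M\sqrt k$ and we are
done. So assume $\eta\le1$.

Let $\theta$ be uniform. Let $O(z)$ be the set of cubes occupied by $z\in\X^k$, so that
$|O(z)|\le\min(k,M)$. Define $R$ as the total variation distance between $(Z,\theta_{O(Z)})$ and
$(Z,\theta'_{O(Z)})$, where $\theta'$ is an independent copy of $\theta$.

Suppose for a moment that $Z$ has law exactly $p_\theta^k$. Its likelihood then depends only on
$\theta_{O(Z)}$, so $R=\E\,\tv(p_\theta^k,\E p_{\theta'}^k)\ge c_1a\sqrt k$ by (\ref{eq:binom}). For an
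$\epsilon$-faithful mechanism it follows that
\begin{equation}\label{eq:Rlow}
R\ge c_1a\sqrt k-2\epsilon .
\end{equation}

For an upper bound on $R$, let $\rho_\theta(z)$ be the density of $Qp_\theta^n$ with respect to a
common measure. Let $F_\theta(z)$ be its average over the coordinates of $\theta$ outside $O(z)$.
Write $\theta^j$ for $\theta$ with coordinate $j$ flipped. The Cauchy--Schwarz inequality and the
Poincar\'e inequality on the cube give
$$R^2\le\Big(\frac12\int\E|F_\theta-F_{\theta'}|\Big)^2\le2\int{\rm Var}\sqrt{F_\theta}
\le\frac12\int\sum_{j\in O(z)}\E\big(\sqrt{F_\theta}-\sqrt{F_{\theta^j}}\big)^2 .$$
For $\eta\le1$ and $x,y\ge0$,
$$(\sqrt x-\sqrt y)^2\le\eta^2(x+y)+(x-e^\eta y)_++(y-e^\eta x)_+ .$$
For $j\in O(z)$, convexity gives
$\E(F_\theta-e^\eta F_{\theta^j})_+\le\E(\rho_\theta-e^\eta\rho_{\theta^j})_+$. Since
$\tv(p_\theta,p_{\theta^j})\le a/M$, Lemma \ref{lem:basic} bounds the integral of the right side by
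$ena\delta/M$. Therefore
$$R^2\le\eta^2\min(k,M)+ena\delta\le\eta^2\min(k,M)+eA\epsilon^2 .$$
With (\ref{eq:Rlow}) and the choice of $A$, this gives $\eta\sqrt{\min(k,M)}\ge c_1a\sqrt k/2$. That
is, $n(e^\alpha-1)\ge c\max(M,\sqrt{kM})$, which proves (\ref{eq:lower}). \qed

\subsection{Proof of Necessity in Theorem \ref{thm:main}}

Suppose $\Delta_n\to0$. For each fixed $\epsilon\le\epsilon_0$ and all large $n$, inequality
(\ref{eq:lower}) with $k=n$ gives
$e^{\alpha_n}-1\ge c\,\epsilon^{-1/(2s)}n^{1/(4s)-1/2}$. Since $\alpha_n$ is bounded and $\epsilon$ is
arbitrary, this settles the case $\beta\le r$.

Let $\beta>r$, and suppose that $\alpha_n\le K\alpha_n^*$ along a subsequence. We may take
$\alpha=K\alpha_n^*$, which tends to zero. Constants may now depend on $K$. Use (\ref{eq:cube}) with
$M\asymp n^{1/(2s+1)}$, $a=c_0M^{-s}$ and uniform $\theta$. Put $h=\lceil1/\alpha\rceil$. Then
$$na^2\asymp M,\qquad(ah)^2\asymp\frac{h^2}{n/M}\asymp M^{-1/2},\qquad h\delta_n\to0 .$$
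Given $X$, the $\theta_j$ are independent, with means
$$\tau_j(X)=\tanh Y_j(X),\qquad Y_j(x)=\sum_i{\rm artanh}(af_j(x_i)).$$
Each $Y_j(X)$ has bounded mean and variance.

{\em Step 1: $\tau(Z)$ cannot be too close to $\tau(X)$.}
Fix $j$, and let $B$ be the part of cube $j$ where $f_j\ge\frac12\max f$. Form $X'$ by choosing $h$
records at random from those outside cube $j$ and redrawing them from $p_\theta$ conditioned on $B$.
There are enough such records with probability tending to one.

Consider the counts in $B$, in the rest of cube $j$, and outside that cube. Given $\theta$ and these
counts, $X'$ and $X$ have the same conditional law. Given the second count, the first is binomial,
with variance of order $n/M$ with probability tending to one. We have shifted it by
$h=o(\sqrt{n/M})$. Hence the laws of $X$ and $X'$ are within $o(1)$ in total variation.

On the other hand, $Y_j(X')-Y_j(X)\asymp ah$. So for a small $c_2>0$, we have
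$\tau_j(X')-\tau_j(X)\ge2c_2ah$ with probability at least $0.9$. Let $Z'$ be the output on $X'$, and
let $\pi=\Pp(|\tau_j(Z)-\tau_j(X)|\ge c_2ah)$. By the first part of Lemma \ref{lem:basic},
$$0.9-\pi-o(1)\le\Pp\big(|\tau_j(Z')-\tau_j(X)|\ge c_2ah\big)\le e^{h\alpha}(\pi+h\delta_n).$$
Since $h\alpha\to1$, we get $\pi\ge0.2$ for large $n$, uniformly in $j$. So with probability at least
$0.1$, at least $M/10$ coordinates differ by $c_2ah$ or more. Writing $d=\tau(X)-\tau(Z)$,
\begin{equation}\label{eq:d}
\Pp\big(\|d\|^2\ge c\sqrt M\big)\ge0.1 .
\end{equation}

{\em Step 2: the difference is detectable.}
Let $V=\|\theta-\tau(X)\|^2$ and $V'=\|\theta-\tau(Z)\|^2$. Generate each record from $\theta$ and its
own independent seed, so that the seed alone decides the cube. Changing one $\theta_j$ then changes
$V$ by $O(1)$, and changing one seed changes it by $O(a)$. The Efron--Stein inequality gives
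${\rm Var}\,V=O(M+na^2)=O(M)$.

Next, $V'-V=\|d\|^2+2\langle\theta-\tau(X),d\rangle$. Given $(X,Z)$, the inner product has mean zero
and variance at most $\|d\|^2$, because $Z$ is independent of $\theta$ given $X$. By Chebyshev's
inequality, with probability tending to one,
$$V'-V\ge\|d\|^2-M^{1/8}\|d\|\ge\tfrac12\|d\|^2-\tfrac12M^{1/4}.$$
Together with (\ref{eq:d}) and the tightness of $(V-\E V)/\sqrt M$, this shows that
$$\liminf\Big(\E\arctan\frac{V'-\E V}{\sqrt M}-\E\arctan\frac{V-\E V}{\sqrt M}\Big)>0 .$$
But faithfulness makes the laws of $(\theta,Z)$ and $(\theta,X)$ agree up to $o(1)$ in total variation.
This is a contradiction. A related comparison of risks over many coordinates is used by Axelrod et
al.\ (2024) for sample amplification. \qed

\subsection{Proofs of Lemmas \ref{lem:coarse} and \ref{lem:fine}}

{\bf Proof of Lemma \ref{lem:coarse}.}
Let $S$ be the sum of the inputs, and let
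$\pi(y|S)=\binom Sy\binom{G-S}{K-y}/\binom GK$. Averaged over $S$, this is exactly Binomial$(K,w)$.
Let ${\cal S}$ be the set of integers in $[c_0G/2,(1-c_0/2)G]$. It contains $S$ except with
probability $Ce^{-cG}$. Output $y\in\{0,\ldots,K\}$ with probability proportional to
$$\bar\pi(y|S)=\max_{S'\in{\cal S}}e^{-\alpha|S-S'|/2}\,\pi(y|S').$$
A unit change in $S$ changes each weight by a factor of at most $e^{\alpha/2}$. So the mechanism is
$\alpha$-differentially private.

On ${\cal S}$,
$$\frac{\pi(y|S+1)}{\pi(y|S)}=\frac{S+1}{S+1-y}\cdot\frac{G-S-K+y}{G-S}
=1+\frac{y(G+1)-K(S+1)}{(S+1-y)(G-S)} .$$
The product is nonincreasing in $S$, so $\log\pi(y|\cdot)$ is concave. Let $t=c'\alpha G$ with $c'$
small, and fix $S\in{\cal S}$. If $|y-KS/G|\le t$, the slopes of $\log\pi(y|\cdot)$ next to $S$ are at
most $C(t+1)/G\le\alpha/2$ in absolute value. By concavity, $\bar\pi(y|S)=\pi(y|S)$.

For any other $y$, each $S'$ satisfies either $|y-KS'/G|\ge t/2$ or $|S-S'|\ge tG/(2K)$. In the first
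case Hoeffding's inequality bounds $\pi(y|S')$, and in the second the exponential factor is small.
Either way, $\bar\pi(y|S)\le2e^{-c\alpha^2G^2/K}$. Since $\bar\pi(\cdot|S)\ge\pi(\cdot|S)$, the
normalized weights are within $2(K+1)e^{-c\alpha^2G^2/K}$ of $\pi(\cdot|S)$. \qed

\medskip\noindent
{\bf Proof of Lemma \ref{lem:fine}.}
The probabilities sum to one by symmetry. The factor in parentheses is at least $1/2$, and it moves by
at most $\kappa B$ when $S$ moves by one. This proves the first claim.

By symmetry assume $t\ge0$. Write $S=S_0+N$, where $N$ is Poisson$(t)$ and $S_0$ is an independent
difference of two Poisson$((\mu-t)/2)$ variables. Let $B'=1/(2\kappa B)$. The function $x-[x]_{B'}$ is
odd and $1$-Lipschitz, and it vanishes on $[-B',B']$. So $\bar\theta=\E[\kappa S]_{1/(2B)}$ satisfies
$$|\bar\theta-\theta|\le\kappa\,\E\big[N\,I(|S_0|+N>B')\big]=\theta\,\Pp(|S_0|+N+1>B')\le C\theta e^{-cu}.$$
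The last step is Bernstein's inequality, since (\ref{eq:finecond}) gives $B'\ge t+3u(1+\sqrt\mu)$.

Put $Y=\sum_iy_i$, and let $\E_0$ average over $K$ and over uniform signs. Relative to uniform signs, the
output has density $1+\bar\theta[Y]_B\ge1/2$ and the target has density $R=\prod_i(1+\theta y_i)$. The
expected value of $H^2$ is therefore at most
$$2\E_0\big(R-1-\bar\theta[Y]_B\big)^2\le6\E_0(R-1-\theta Y)^2+6\theta^2\E_0(Y-[Y]_B)^2+6(\theta-\bar\theta)^2\lambda .$$
The first expectation equals $\E(1+\theta^2)^K-1-\lambda\theta^2$, which is at most $\lambda^2\theta^4$.
The second is at most $C\lambda e^{-cu}$. For $\lambda\ge1$ this follows from Bernstein's inequality. For
$\lambda<1$ it follows from the bound $\sum_{i>u}i^2\lambda^i/i!$. \qed

\subsection{Proof of Theorem \ref{thm:size}, Part 1}

It suffices to obtain error $O(\epsilon)$, since we may then rescale $\epsilon$. Taking $\epsilon_0$ small
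makes $m$ large. Put $\Lambda=\log m$, and note that $k$ and $1/\epsilon$ are bounded by fixed powers of
$m$. Let $J$ be the first level with $m_J\ge m$. Let $j_0$ be the last level with
$M:=m_{j_0}\le m/\Lambda^3$. For $j_0\le j<J$ write $i=J-j$. Then $m_j\asymp2^{-ir}m$ and
$2^{ir}\lesssim\Lambda^3$. By (\ref{eq:approx}), $\Pi_Jp$ is a density and
$\tv((\Pi_Jp)^k,p^k)\lesssim\sqrt k\,m^{-s}=\epsilon$. So we aim to sample from $\Pi_Jp$.

{\em The mixture.}
For $\psi\in\Psi_j$ with $j_0\le j<J$, living on the cube $I_\psi$, put
$$\omega_\psi=\frac b{8Di^2m_j},\qquad\theta_\psi=\frac{p_\psi}{\omega_\psi m_j},\qquad
\text{so that}\quad|\theta_\psi|\lesssim\frac{i^22^{i\beta}\epsilon}{\sqrt k}.$$
Let $\omega=\sum_\psi\omega_\psi\le b/4$. All cubes of one level carry the same number of basis
functions, so
\begin{equation}\label{eq:mix}
\Pi_Jp=(\Pi_{j_0}p-\omega)+\sum_\psi\omega_\psi\,m_j(1+\theta_\psi\psi)1_{I_\psi}.
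\end{equation}
The mixture weights $1-\omega$ and $\omega_\psi$ do not depend on $p$. Assign each of the $k$ outputs
independently to a component of (\ref{eq:mix}) with these weights.

{\em Dividing the data.}
Use the first $\min(N,n)$ records, where $N$ is Poisson$(n/2)$. Up to an error $e^{-cn}\le\epsilon$, they
form a Poisson process. Let $G=\lfloor n/(C_1M\Lambda)\rfloor$, with $C_1$ a large constant. Send each
record independently to at most one pile. There is a fine pile $(i,e)$, of probability $1/(4Di^2)$, for
each $i$ and each $e\le D$. There is a coarse pile $(e,l)$, of probability $1/(2DG)$, for each $e\le D$ and
$l\le G$. Records in different piles or in disjoint cubes form independent Poisson processes. The samplers
below use disjoint sets of records, so they are independent.

{\em Fine components.}
Suppose $\psi$ is the $e$th basis function on its cube. Give each record $x$ of pile $(i,e)$ in that cube
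a random sign with mean $\psi(x)$, and let $S$ be the sum of these signs. Then $S$ has the form required in
Lemma \ref{lem:fine}, with
$$\mu\lesssim n/m_j,\qquad t=\frac n{8Di^2}\,p_\psi\int\psi^2 .$$
Hence $\theta_\psi=\kappa t$ for a known $\kappa\asymp i^4m_j/n$. The number $K$ of outputs assigned to
$\psi$ is binomial, with mean $\lambda=k\omega_\psi\le k/m_j$. Apply the lemma with $u=C_2i$, where $C_2$ is
a large constant. For each resulting sign $y$, draw a point from the density $m_j(1+y\psi)1_{I_\psi}$.

To check the conditions of the lemma, note that
$$\kappa Bu\lesssim\frac{i^6(m_j+\sqrt{km_j})}n\lesssim\frac{m+\sqrt{km}}n,\qquad
\kappa Bu\sqrt\mu\lesssim\frac{i^6(\sqrt{m_j}+\sqrt k)}{\sqrt n}\lesssim\sqrt{\frac{m+k\Lambda}n},$$
and that $|\theta_\psi|B\lesssim\Lambda^C(m^{-s}+m^{-1/2})$. So (\ref{eq:finecond}) holds, and
$2\kappa B\le\alpha/2$, once $m$ and the constant in the theorem are large enough.

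We have $\lambda\theta_\psi^2\lesssim i^22^{2i\beta}\epsilon^2/m_j$, and there are $O(m_j)$ components at
level $j$. The expected sum of the distances $H^2$ is therefore at most
$$C\sum_i\Big(\epsilon^2i^22^{2i\beta}e^{-cC_2i}+\frac{\epsilon^4i^42^{4i\beta}}{m_j}\Big)
\lesssim\epsilon^2+\frac{\epsilon^4\Lambda^C}m\lesssim\epsilon^2 .$$
Since $H^2$ is subadditive over products, the fine components contribute $O(\epsilon)$ in total variation.

{\em The coarse component.}
On each cube $I$ of level $j_0$, take the $D_0=(\ell+1)^r$ tensor Bernstein polynomials $B_{I,e}$. They are
nonnegative, sum to one on $I$, and each has integral $1/(D_0M)$. Their dual functions $\chi_{I,e}$ are
supported on $I$, are bounded by a constant, and satisfy $M\int\chi_{I,e}=1$. In these terms,
$$\Pi_{j_0}p-\omega=\sum_{I,e}v_{I,e}B_{I,e},\qquad v_{I,e}=M\int p\,\chi_{I,e}-\omega .$$
Since $M$ is large, $p$ is nearly constant on $I$, and so $b/2\le v_{I,e}\le2L$.

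Each coarse pile has intensity $n'p$, where $n'=n/(4DG)\gtrsim C_1M\Lambda$. Pile $(e,l)$ gives the unbiased
estimate $\hat v=(M/n')\sum_x\chi_{I,e}(x)-\omega$ of $v_{I,e}$. Draw a bit whose success probability is
$\hat v/(4L)$, truncated to $[0,1]$. Fix a large constant $A$. By Bernstein's inequality, the mean of this bit
is within $m^{-A}$ of $v_{I,e}/(4L)$ if $C_1$ is large. For each $(I,e)$ we now have $G$ independent bits.

Draw $K$ from Poisson$(\lambda_0)$, where $\lambda_0=C_3(k+\Lambda)/M$. Except with probability $m^{-A}$, we
have $K\le K_0:=C(k/M+\Lambda)$. If $1\le K\le K_0$, apply Lemma \ref{lem:coarse} to the bits at privacy level
$\alpha/2$. Otherwise return zero. Since $M\le m/\Lambda^3$, the assumption on $n$ makes both $G/K_0$ and
$\alpha^2G^2/(K_0\Lambda)$ as large as we wish. So the returned count is within $O(K_0m^{-A})$ of
Poisson$(\lambda_0v_{I,e}/(4L))$. For large $A$, these errors sum to at most $\epsilon$ over all $(I,e)$.

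Draw that many points from the density $D_0MB_{I,e}$. With exact Poisson counts, the points from all $(I,e)$
form a Poisson process with intensity proportional to $\Pi_{j_0}p-\omega$. For large $C_3$ it has at least $k$
points, except with probability $\epsilon$. Put the points in random order and use them for the outputs
assigned to the coarse component. If there are too few, fill the remaining outputs with a fixed point. The
total error is $O(\epsilon)$.

{\em Privacy.}
Condition on $N$, the piles, the numbers $K$, and the uniform variables that generate the input signs and bits.
None of these depends on the data. Replacing a record amounts to one deletion and one insertion in a single
pile. Each of these changes one sum $S$ by at most one, or changes at most one bit. Each therefore changes
output probabilities by a factor of at most $e^{\alpha/2}$. Everything else is randomization that does not look
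at the data. So the mechanism is $\alpha$-differentially private. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Alpert, B. (1993). A class of bases in $L^2$ for the sparse representation of integral operators. {\em SIAM J. Math. Anal.} 24.
\item Awan, J. and Cai, Z. (2025). One step to efficient synthetic data. {\em Statistica Sinica}.
\item Axelrod, B., Garg, S., Han, Y., Sharan, V. and Valiant, G. (2024). On the statistical complexity of sample amplification. {\em Ann. Statist.} 52.
\item Barber, R. and Duchi, J. (2014). Privacy and statistical risk: formalisms and minimax bounds. arXiv:1412.4451.
\item Blum, A., Ligett, K. and Roth, A. (2008). A learning theory approach to non-interactive database privacy. {\em STOC}.
\item Boedihardjo, M., Strohmer, T. and Vershynin, R. (2024). Private measures, random walks, and synthetic data. {\em Probab. Theory Related Fields} 189.
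\item Borgs, C., Chayes, J., Smith, A. and Zadik, I. (2018). Private algorithms can always be extended. arXiv:1810.12518.
\item Brown, L. and Zhang, C.-H. (1998). Asymptotic nonequivalence of nonparametric experiments when the smoothness index is 1/2. {\em Ann. Statist.} 26.
\item Burridge, J. (2003). Information preserving statistical obfuscation. {\em Statistics and Computing} 13.
\item Cheu, A. and Nayak, D. (2025). Differentially private multi-sampling from distributions. {\em ALT}.
\item Ding, R., He, Y. and Zhu, Y. (2026). Minimax optimal differentially private synthetic data for smooth queries. arXiv:2602.01607.
\item Dwork, C., McSherry, F., Nissim, K. and Smith, A. (2006). Calibrating noise to sensitivity in private data analysis. {\em TCC}.
\item Ghazi, B., Hu, X., Kumar, R. and Manurangsi, P. (2023). On differentially private sampling from Gaussian and product distributions. {\em NeurIPS}.
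\item Karwa, V. and Vadhan, S. (2018). Finite sample differentially private confidence intervals. {\em ITCS}.
\item Keane, M. and O'Brien, G. (1994). A Bernoulli factory. {\em ACM Trans. Model. Comput. Simul.} 4.
\item Lalanne, C. and Gadat, S. (2024). Privately learning smooth distributions on the hypercube by projections. {\em ICML}.
\item Lalanne, C., Garivier, A. and Gribonval, R. (2023). About the cost of central privacy in density estimation. {\em Trans. Mach. Learn. Res.}
\item Le Cam, L. (1986). {\em Asymptotic Methods in Statistical Decision Theory}. Springer.
\item Nussbaum, M. (1996). Asymptotic equivalence of density estimation and Gaussian white noise. {\em Ann. Statist.} 24.
\item Raskhodnikova, S., Sivakumar, S., Smith, A. and Swanberg, M. (2021). Differentially private sampling from distributions. {\em NeurIPS}.
\item Smith, A. (2011). Privacy-preserving statistical estimation with optimal convergence rates. {\em STOC}.
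\item Wasserman, L. and Zhou, S. (2010). A statistical framework for differential privacy. {\em J. Amer. Statist. Assoc.} 105. arXiv:0811.2501.
\end{list}

\end{document}
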